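\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{thmmain}{Theorem \ref*{thm:main}}
\newtheorem*{thmtop}{Theorem \ref*{thm:top}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sing}[1]{{\rm Sing}(#1)}

\begin{document}

\title[A short proof of the metric Zariski conjecture in dimension 4]
{A short proof of the metric Zariski multiplicity conjecture in dimension 4}
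\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sampaio has recently shown that ambient bi-Lipschitz homeomorphisms preserve the multiplicity of a hypersurface germ in $\C^n$ whenever each irreducible component of its tangent cone is singular in dimension at most two. This covers all hypersurface germs in $\C^4$. We give a short proof of this theorem and of the topological theorem on homogeneous hypersurfaces behind it. The proof rests on a mean value property. If $P$ is a homogeneous polynomial and $G$ is a generic form of degree $k\geq2$, then the Euler characteristic of the local Milnor fibres of $P$, integrated over $\{G=1\}$, gives its value at the origin exactly when $k=\deg P$.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{multiplicity} $m(V(f),0)$ of the zero set of a reduced holomorphic germ $f\colon(\C^n,0)\to(\C,0)$ is the order of vanishing of $f$ at $0$. The zero set of the lowest degree part of $f$ is the \textbf{tangent cone} $C(V(f),0)$. Zariski \cite{Zariski} asked whether the multiplicity depends only on the embedded topological type of $V(f)$. Counterexamples, one of them in $\C^4$, have now been announced \cite{OAI4,OAI23}. They leave open the following variant.

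\begin{conjecture}[Metric Zariski multiplicity conjecture]\label{conj}
Two reduced hypersurface germs in $(\C^n,0)$ which correspond under a bi-Lipschitz homeomorphism of $(\C^n,0)$ have equal multiplicities.
\end{conjecture}

Fernandes and Sampaio \cite{FS} reduced Conjecture \ref{conj} to irreducible homogeneous hypersurfaces. They settled it for $n=3$, and for tangent cones whose components have isolated singularities. Singular loci of dimension one were treated in \cite{Sampaio20}, and germs of multiplicity two in \cite{FJS}. In arbitrary codimension, the analogous statement is true for surfaces \cite{BFS} and false from dimension three on \cite{BFSV}. The purpose of this note is to simplify the proof of the following theorem of Sampaio \cite{Sampaio26}.

\begin{thmmain}
Suppose that a bi-Lipschitz homeomorphism of $(\C^n,0)$ carries $V(f)$ onto $V(g)$, where $f,g\colon(\C^n,0)\to(\C,0)$ are reduced holomorphic germs. If $\dim\Sing{X}\leq2$ for each irreducible component $X$ of $C(V(f),0)$, then $m(V(f),0)=m(V(g),0)$.
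\end{thmmain}

The condition on the tangent cone is automatic for $n\leq4$ (Corollary \ref{cor:n4}). As in \cite{Sampaio26}, the theorem follows, by the reduction of \cite{FS}, from a purely topological statement.

\begin{thmtop}
Let $P$ and $Q$ be irreducible homogeneous polynomials on $\C^n$, with $\dim\Sing{V(P)}\leq2$. If some homeomorphism $\Psi$ of $\C^n$ fixes $0$ and carries $V(P)$ onto $V(Q)$, then $\deg P=\deg Q$.
\end{thmtop}

The proof in \cite{Sampaio26} has two cases. When $\chi(P^{-1}(1))\neq0$, the degree is read off from Lefschetz numbers of the monodromy. Otherwise, the Parusi\'nski--Pragacz formula \cite{PP} is written out for $P$ and for $Q$, and its terms are matched. This yields an equation satisfied by both degrees. To exclude a second solution, one coefficient is expressed through transversal Milnor numbers by means of Thom's isotopy lemma, bounded by B\'ezout's theorem, and compared with a derivative.

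Our argument is as follows. Let $\psi_P(x)$ be the Euler characteristic of the Milnor fibre of $P-P(x)$ at $x$. For a generic form $G$ of any degree $k\geq2$, we show in Proposition \ref{prop:mean} that
\begin{equation}\label{eq:intro}
\int_{\{G=1\}}\psi_P\,\dd\chi-\psi_P(0)=(k-\deg P)\,\chi(W),\qquad W=\C\PP^{n-1}\setminus\{PG=0\}.
\end{equation}
The factor $\chi(W)$ is not zero, because up to sign it counts the critical points of $P^k/G^{\deg P}$, and we can exhibit one. When $\dim\Sing{V(P)}\leq2$, the left-hand side is a topological invariant of $V(P)$. We test $P$ and $Q$ against \emph{the same} $G$, of degree $\max(\deg P,\deg Q)$. The left-hand side then vanishes for one of them, hence for both, and the degrees agree.

There is thus no division into cases, and no monodromy, Whitney stratification, transversal Milnor number or numerical estimate appears. Nor do we assume the Parusi\'nski--Pragacz formula, which is the case $k=\deg P$ of \eqref{eq:intro}. We use instead a resolution of singularities and two classical formulas, recalled in Subsection \ref{sub:snc}.

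Several ingredients are borrowed. The plan of comparing the functions $\psi_P$ and $\psi_Q$, and of recovering the degree and the Euler characteristic of the singular curves from a Gysin sequence, is that of \cite{Sampaio26}; for the degree it goes back to \cite[Proposition 3.5]{BFS}. Lemma \ref{lemma:psi} is a global form of an argument of L\^e \cite{Le}. Counting critical points by logarithmic Chern classes is the method of \cite{Silvotti} and \cite{CHKS}. The identity \eqref{eq:intro} is akin to the L\^e--Iomdin formulas (see \cite[Chapter 4]{Massey}), and we claim no originality for it. Our contribution is the observation that its factorized form, for $k\neq\deg P$, determines the degree at once.

\section{Preliminaries}

\subsection{Notation and conventions}

We write $\PP=\C\PP^{n-1}$ and $\pi\colon\C^n\setminus\{0\}\to\PP$ for the projection. A form $G$ defines a hypersurface $\PP V(G)\subset\PP$ and a level set $F_G=G^{-1}(1)\subset\C^n$. A property holds for \textbf{generic} $G$ of degree $k$ if it holds on a dense Zariski open set of such forms. A \textbf{cone} is a $\C^*$-invariant algebraic subset of $\C^n$. Homology has integer coefficients.

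\medskip
\noindent{\bf Euler integrals.} A \textbf{constructible function} on a complex variety is a finite sum $\alpha=\sum a_i\one_{C_i}$, with $a_i\in\Z$ and $C_i$ algebraic subsets. Its \textbf{support}, the Euclidean closure of $\{\alpha\neq0\}$, is algebraic. The Euler characteristic is additive on complex varieties, so one can set $\int_A\alpha\,\dd\chi=\sum a_i\,\chi(A\cap C_i)$. Fubini's theorem says that, for a morphism $\rho\colon A\to B$, the function $b\mapsto\chi(\rho^{-1}(b))$ is constructible and has integral $\chi(A)$ (see \cite[Proposition 1]{MacPherson}). For a form $G$ of degree $k\geq1$, each fibre of $\pi\colon F_G\to\PP\setminus\PP V(G)$ has $k$ points. Hence every constructible function $\beta$ on $\PP$ satisfies
\begin{equation}\label{eq:cover}
\int_{F_G}\beta\circ\pi\,\dd\chi=k\int_{\PP\setminus\PP V(G)}\beta\,\dd\chi .
\end{equation}

\medskip
\noindent{\bf Milnor fibres.} Let $P$ be a nonconstant polynomial, $x\in V(P)$, and $B$ a small closed ball centred at $x$. The map $P/|P|\colon\partial B\setminus V(P)\to S^1$ is a fibre bundle \cite[Theorem 4.8]{Milnor}, whose fibre is the Milnor fibre $F_{P,x}$. Put
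$$
\psi_P(x)=\chi(F_{P,x})\ \text{ for }x\in V(P),\qquad \psi_P(x)=1\ \text{ for }x\notin V(P).
$$
Then $\psi_P=1$ away from the critical points of $P$. If $P$ is homogeneous, then $\psi_P(0)=\chi(F_P)$ by \cite[Lemma 9.4]{Milnor}.

\subsection{Bi-Lipschitz invariants}

The metric hypothesis enters only through the following published reduction, which is also the starting point of \cite{Sampaio26}.

\begin{theorem}[{\cite[Theorem 3.2]{Sampaio16}, \cite[Proposition 1.6 and proof of Theorem 2.1]{FS}}]\label{thm:reduction}
Let $f,g$ be reduced holomorphic germs, and let $\varphi$ be a bi-Lipschitz homeomorphism of $(\C^n,0)$ carrying $V(f)$ onto $V(g)$. Denote by $X_1,\dots,X_s$ the irreducible components of $C(V(f),0)$. Then there are positive integers $\kappa_i$ and a homeomorphism $\Psi$ of $\C^n$ fixing $0$ such that the $\Psi(X_i)$ are the irreducible components of $C(V(g),0)$ and
$$
m(V(f),0)=\sum_i\kappa_i\deg X_i,\qquad m(V(g),0)=\sum_i\kappa_i\deg\Psi(X_i).
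$$
\end{theorem}

The map $\Psi$ is a limit of rescalings $t^{-1}\varphi(t\,\cdot)$, and the $\kappa_i$ are the relative multiplicities.

\subsection{Euler characteristics and normal crossings}\label{sub:snc}

For a simple normal crossing divisor with irreducible components $D_i$, we put $D_i^\circ=D_i\setminus\bigcup_{j\neq i}D_j$.

\begin{theorem}[A'Campo {\cite[Th\'eor\`eme 1]{ACampo}}]\label{thm:acampo}
Let $P$ be a nonconstant polynomial, $A\subset\C^n$ a Zariski open set, and $\rho\colon\widetilde A\to A$ a proper morphism from a smooth connected variety which is an isomorphism over $A\setminus V(P)$. Suppose that the divisor $\sum m_iE_i$ of $P\circ\rho$ has simple normal crossing support. Then
$$
\chi(F_{P,x})=\sum_im_i\,\chi\big(E_i^\circ\cap\rho^{-1}(x)\big)\qquad\text{for all }x\in A\cap V(P).
$$
\end{theorem}

\begin{theorem}[Logarithmic Gauss--Bonnet formula \cite{Norimatsu}; see also \cite{Silvotti}]\label{thm:GB}
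If $D$ is a simple normal crossing divisor in a smooth projective variety $Z$ of dimension $r$, then $\int_Zc_r\big(\Omega^1_Z(\log D)\big)=(-1)^r\chi(Z\setminus D)$.
\end{theorem}

\begin{lemma}\label{lemma:rational}
Let $u$ be a nonconstant rational function on a smooth connected projective variety $Z$. Write its divisor as $\sum a_iD_i$ with all $a_i\neq0$, and suppose that $D=\bigcup D_i$ has simple normal crossings. Then:
\begin{enumerate}[label=(\alph*)]
\item $\sum_ia_i\,\chi(D_i^\circ)=0$;
\item if $Z\setminus D$ is affine and contains a critical point of $u$, then $\chi(Z\setminus D)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=\dim Z$ and $\Omega=\Omega^1_Z(\log D)$. The residue along $D_i$ gives an exact sequence of vector bundles
$$
0\to\Omega^1_{D_i}\big(\log(D_i\setminus D_i^\circ)\big)\to\Omega|_{D_i}\to\mathcal O_{D_i}\to0 .
$$
So $\int_{D_i}c_{r-1}(\Omega)=(-1)^{r-1}\chi(D_i^\circ)$, by Theorem \ref{thm:GB}. The principal divisor $\sum a_iD_i$ is homologous to zero, and (a) follows.

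The section $\dd u/u$ of $\Omega$ has residue $a_i\neq0$ at every point of $D_i$, so it has no zero on $D$. In case (b), its zero set is therefore a nonempty compact subvariety of the affine variety $Z\setminus D$, hence a nonempty finite set. An isolated zero of a holomorphic section has positive index. Thus $(-1)^r\chi(Z\setminus D)=\int_Zc_r(\Omega)>0$.
\end{proof}

\section{The degree of a homogeneous hypersurface}

\subsection{A mean value property}

No assumption on singularities is made in this subsection.

\begin{proposition}\label{prop:mean}
Let $P$ be a form of degree $d\geq1$ on $\C^n$, $n\geq2$. Then $\psi_P$ is constructible and $\C^*$-invariant. Moreover, if $G$ is a generic form of degree $k\geq2$ and $W=\PP\setminus\PP V(PG)$, then
$$
\int_{F_G}\psi_P\,\dd\chi-\psi_P(0)=(k-d)\,\chi(W)\qquad\text{and}\qquad\chi(W)\neq0 .
$$
In particular, $\int_{F_G}\psi_P\,\dd\chi=\psi_P(0)$ if and only if $k=d$.
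\end{proposition}
\begin{proof}
{\it Step 1: constructibility.} Let $M=\PP V(P)$. By \cite{Hironaka}, there is a birational morphism $\sigma\colon Z\to\PP$, with $Z$ smooth and projective, which is an isomorphism over $\PP\setminus M$ and such that $\sigma^*{\rm div}(P)=\sum m_iE_i$ has simple normal crossing support. As $\pi$ is locally a product with $\C^*$, the pull-back of $\sigma$ by $\pi$ resolves $P$ on $\C^n\setminus\{0\}$, with the same multiplicities and the same fibres. By Theorem \ref{thm:acampo}, we have $\psi_P=\beta\circ\pi$ on $\C^n\setminus\{0\}$, where
$$
\beta(y)=\one_{\PP\setminus M}(y)+\sum_im_i\,\chi\big(E_i^\circ\cap\sigma^{-1}(y)\big).
$$
So $\psi_P$ is constructible and $\C^*$-invariant.

\smallskip
{\it Step 2: the identity.} The forms of degree $k$ define a base point free linear system on $Z$. By Bertini's theorem, for generic $G$ the divisor $H=\sigma^*{\rm div}(G)$ is smooth and $H+\sum E_i$ has simple normal crossings. The rational function
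$$
u=(P^k/G^d)\circ\sigma
$$
has divisor $k\sum m_iE_i-dH$. The map $\sigma$ identifies the complement of this divisor with the affine variety $W$, and $H\setminus\bigcup E_i$ with $T=\PP V(G)\setminus M$. Lemma \ref{lemma:rational}(a) gives $k\sum m_i\,\chi(E_i^\circ\setminus H)=d\,\chi(T)$. By \eqref{eq:cover} and Fubini's theorem,
\begin{align*}
\int_{F_G}\psi_P\,\dd\chi&=k\,\chi(W)+k\sum_im_i\,\chi(E_i^\circ\setminus H)=k\,\chi(W)+d\,\chi(T),\\
\psi_P(0)&=\chi(F_P)=d\,\chi(\PP\setminus M)=d\,\chi(W)+d\,\chi(T).
\end{align*}
Subtraction gives the identity.

\smallskip
{\it Step 3: non-vanishing.} The number $\chi(W)$ is a constructible function of $G$, so it takes a single value for generic $G$. By Lemma \ref{lemma:rational}(b), it is enough to find a nonempty Euclidean open set of forms $G$ for which $P^k/G^d$ has a critical point in $W$.

Choose linear coordinates such that $p(t)=P(1,t_1,\dots,t_{n-1})$ satisfies $p(0)=1$. Let $q$ be the second order Taylor polynomial at $0$ of $p^{k/d}\,(1+\sum t_j^2)$, taking the branch with $q(0)=1$. Since $k\geq2$, we have $q(t)=G_0(1,t)$ for a form $G_0$ of degree $k$. The function
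$$
p^k/q^d=1-d\sum_jt_j^2+O(\|t\|^3)
$$
has a nondegenerate critical point at $t=0$, where $pq\neq0$. By the implicit function theorem, this critical point persists for all $G$ near $G_0$.
\end{proof}

\subsection{Topological invariance}

\begin{lemma}\label{lemma:psi}
If $P$ and $Q$ are irreducible polynomials and $\Psi$ is a homeomorphism of $\C^n$ with $\Psi(V(P))=V(Q)$, then $\psi_P=\psi_Q\circ\Psi$.
\end{lemma}
\begin{proof}
Let $X=V(P)$ and $U=\C^n\setminus X$. By duality and irreducibility, $H_1(U)\cong H_c^{2n-2}(X)\cong\Z$, and $P$ has winding number $1$ along a small loop around a smooth point of $X$. Hence
$$
\widetilde U=\{(z,\theta)\in U\times\R:\ P(z)/|P(z)|=e^{i\theta}\}
$$
is the universal abelian covering of $U$. For $N\subset\C^n$, let $\widetilde U_N$ be its part over $N\setminus X$.

Let $B$ be a small closed ball centred at $x\in X$. By the conic structure theorem \cite[Theorem 2.10]{Milnor}, the inclusions of $\partial B\setminus X$ and of $B'\setminus X$ into $B\setminus X$ are homotopy equivalences, for every smaller concentric ball $B'$. By the fibration theorem, $\widetilde U_{\partial B}\cong F_{P,x}\times\R$. Therefore
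$$
H^*(F_{P,x})\cong\varinjlim_NH^*(\widetilde U_N),
$$
where $N$ runs over all neighbourhoods of $x$. The same holds for $Q$. Since $\Psi$ lifts to a homeomorphism of the universal abelian coverings, $H^*(F_{P,x})\cong H^*(F_{Q,\Psi(x)})$.
\end{proof}

\begin{lemma}\label{lemma:decomposition}
Let $\alpha$ and $\alpha'$ be $\C^*$-invariant constructible functions on $\C^n$, with $\alpha=\alpha'\circ\Psi$ for a homeomorphism $\Psi$ of $\C^n$. Then
$$
\alpha=\sum_ia_i\one_{C_i},\qquad\alpha'=\sum_ia_i\one_{\Psi(C_i)},
$$
where the $C_i$ and the $\Psi(C_i)$ are irreducible cones and each $C_i$ lies in the support of $\alpha$.
\end{lemma}
\begin{proof}
The supports $S$ and $S'$ of $\alpha$ and $\alpha'$ are cones, and $\Psi(S)=S'$. We use Noetherian induction on $S$, the case $S=\emptyset$ being trivial. Let $C$ be an irreducible component of $S$.

It is well known that $\Psi(C)$ is an irreducible component of $S'$ \cite[Lemma A.8]{GL}. Indeed, $\Psi(C\setminus\Sing S)$ is a connected topological manifold, open in $S'$. It stays connected when we remove $\Sing{S'}$, which has real codimension at least $2$ in it. So its closure $\Psi(C)$ lies in one component of $S'$, and the same argument for $\Psi^{-1}$ gives equality.

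Both $C$ and $\Psi(C)$ are cones, as $\C^*$ is connected. Let $a$ be the generic value of $\alpha$ on $C$. The functions $\alpha-a\one_C$ and $\alpha'-a\one_{\Psi(C)}$ satisfy the hypothesis of the lemma, and the support of the first is strictly contained in $S$. This completes the induction.
\end{proof}

\begin{lemma}\label{lemma:surface}
Let $C$ be an irreducible cone of dimension $\leq2$ and $G$ a generic form of degree $k\geq1$. Then $\chi(C\cap F_G)$ depends only on $k$ and on the homeomorphism type of $C\setminus\{0\}$.
\end{lemma}
\begin{proof}
The homeomorphism type determines $\dim C$. The number in question is $0$ if $C=\{0\}$, and $k$ if $C$ is a line. Otherwise $C$ is the cone over an irreducible projective curve $\Gamma$, of degree $\delta$ say. This curve meets $\PP V(G)$ in $k\delta$ points, so \eqref{eq:cover} gives
$$
\chi(C\cap F_G)=k\,(\chi(\Gamma)-k\delta).
$$
Now $\Gamma$ is obtained from its normalization by identifying finitely many points. Hence $H_0(\Gamma)\cong H_2(\Gamma)\cong\Z$, and $H_1(\Gamma)$ is free of rank $2-\chi(\Gamma)$. The $\C^*$-bundle $C\setminus\{0\}\to\Gamma$ is that of $\mathcal O(-1)|_\Gamma$, which has degree $-\delta$. Its Gysin sequence
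$$
H_2(\Gamma)\xrightarrow{\ \pm\delta\ }H_0(\Gamma)\to H_1(C\setminus\{0\})\to H_1(\Gamma)\to0
$$
shows that $H_1(C\setminus\{0\})\cong\Z/\delta\Z\oplus\Z^{2-\chi(\Gamma)}$. This group determines both $\delta$ and $\chi(\Gamma)$.
\end{proof}

\begin{theorem}\label{thm:top}
Let $P$ and $Q$ be irreducible homogeneous polynomials on $\C^n$, with $\dim\Sing{V(P)}\leq2$. If some homeomorphism $\Psi$ of $\C^n$ fixes $0$ and carries $V(P)$ onto $V(Q)$, then $\deg P=\deg Q$.
\end{theorem}
\begin{proof}
Put $k=\max(\deg P,\deg Q)$. We may assume that $k\geq2$, and then $n\geq2$ by irreducibility. The function $\psi_P-1$ is supported in $\Sing{V(P)}$. By Lemmas \ref{lemma:psi} and \ref{lemma:decomposition}, we have $\psi_P(0)=\psi_Q(0)$ and
\begin{equation}\label{eq:dec}
\psi_P=1+\sum_ia_i\one_{C_i},\qquad\psi_Q=1+\sum_ia_i\one_{\Psi(C_i)},
\end{equation}
where the $C_i$ and the $\Psi(C_i)$ are irreducible cones of dimension $\leq2$. Let $G$ be a generic form of degree $k$. As $\Psi(0)=0$, Lemma \ref{lemma:surface} gives $\chi(C_i\cap F_G)=\chi(\Psi(C_i)\cap F_G)$ for every $i$. Hence
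$$
\int_{F_G}\psi_P\,\dd\chi-\psi_P(0)=\int_{F_G}\psi_Q\,\dd\chi-\psi_Q(0).
$$
By Proposition \ref{prop:mean} and the choice of $k$, one side is zero. So both are, and the same proposition gives $\deg P=k=\deg Q$.
\end{proof}

\section{Proof of the main results}

\begin{theorem}\label{thm:main}
Suppose that a bi-Lipschitz homeomorphism of $(\C^n,0)$ carries $V(f)$ onto $V(g)$, where $f,g\colon(\C^n,0)\to(\C,0)$ are reduced holomorphic germs. If $\dim\Sing{X}\leq2$ for each irreducible component $X$ of $C(V(f),0)$, then $m(V(f),0)=m(V(g),0)$.
\end{theorem}
\begin{proof}
In Theorem \ref{thm:reduction}, the cones $X_i$ and $\Psi(X_i)$ are defined by irreducible forms. By Theorem \ref{thm:top}, $\deg X_i=\deg\Psi(X_i)$ for each $i$. The two sums in Theorem \ref{thm:reduction} are therefore equal.
\end{proof}

\begin{corollary}\label{cor:n4}
Conjecture \ref{conj} is true when $n\leq4$.
\end{corollary}
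\begin{proof}
A reduced hypersurface of $\C^n$ is singular in dimension at most $n-2\leq2$.
\end{proof}

\begin{remark}\label{rem:linear}
The bound on the singular locus served only to apply Lemma \ref{lemma:surface} to the cones $C_i$ in \eqref{eq:dec}. These cones are determined by $P$ once like terms are collected, because indicator functions of distinct irreducible varieties are linearly independent. Linear subspaces of any dimension may also be allowed among them. Indeed, a cone which is a topological manifold is linear \cite{Prill}. So if $C_i$ is linear, then $\Psi(C_i)$ is linear of the same dimension, and again $\chi(C_i\cap F_G)=\chi(\Psi(C_i)\cap F_G)$. For arbitrary cones of dimension three, Lemma \ref{lemma:surface} fails by \cite{BFSV}, so the argument does not settle Conjecture \ref{conj} for $n\geq5$.
\end{remark}

\section{An example}

\begin{example}
We check Proposition \ref{prop:mean} on the cubic $P=x^2z-y^2w$ considered in \cite{Sampaio26}. Its singular locus in $\C^4$ is the plane $\Pi=\{x=y=0\}$. Let $L_1,L_2$ be the coordinate axes of $\Pi$. Along $\Pi\setminus(L_1\cup L_2)$ two smooth branches cross transversally, so $\psi_P=0$ there. Along the punctured axes, $V(P)$ is locally a Whitney umbrella times a line, and $\psi_P=2$. Finally $\psi_P(0)=0$, since $\C^*$ acts freely on $F_P$ with weights $(1,1,-2,-2)$. Thus
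$$
\psi_P=1-\one_\Pi+2\cdot\one_{L_1}+2\cdot\one_{L_2}-4\cdot\one_{\{0\}}.
$$
For generic $G$ of degree $k$ we have $\chi(F_G)=1-(k-1)^4$, and so
$$
\int_{F_G}\psi_P\,\dd\chi-\psi_P(0)=1-(k-1)^4-k(2-k)+4k=-(k-3)\,k\,(k^2-k+2).
$$
The only positive root is $k=3=\deg P$.
\end{example}

\end{document}
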